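\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\mcal}{\mathcal{M}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\ycal}{\mathcal{Y}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Multi-dimensional non-Markovian backward stochastic differential equations with merely continuous quadratic generators}
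\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct strong solutions of multi-dimensional non-Markovian backward stochastic differential equations (BSDEs) whose generators are only continuous in the state variables $(y,z)$. The local existence theorem of Fan, Hu and Tang for interactively quadratic generators is shown to hold without its triangular Lipschitz assumption, and under a weaker growth condition. The a priori boundedness condition (AB), together with continuity, is shown to give a global solution for every bounded terminal value, and also for terminal values with an exponential moment of the critical order. For continuous generators of linear growth we obtain existence in every dimension. The main tool is a selection lemma which extracts convergent approximate solutions from pointwise bounds alone. Examples show that uniqueness fails in this generality, and that an a priori bound on $Y$ does not suffice without a structural condition.

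\medskip
\noindent\emph{Keywords:} Multi-dimensional BSDE; Interactively quadratic generator; Continuous generator; BMO martingale; Random subsequence; Existence.

\noindent\emph{MSC:} 60H10.
\end{abstract}

\section{Introduction}

Fix $T>0$ and a $d$-dimensional Brownian motion $B$ on a complete probability space $(\Omega,\F,\p)$, with augmented natural filtration $(\F_t)_{t\in[0,T]}$. We study the backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^T g(s,Y_s,Z_s)\dd s-\int_t^T Z_s\dd B_s,\qquad t\in[0,T].
\end{equation}
The data are an $\F_T$-measurable vector $\xi$ in $\R^n$ and a generator $g:\Omega\times[0,T]\times\R^n\times\R^{n\times d}\to\R^n$, progressively measurable for fixed $(y,z)$. Solutions are always strong, that is, adapted to $(\F_t)$.

Pardoux and Peng \cite{PP} solved \eqref{bsde} for Lipschitz generators. When $n=1$, continuity and a growth bound are enough for existence. This was proved by Lepeltier and San Mart\'in \cite{LSM} for linear growth, by Kobylanski \cite{Kob} for quadratic growth and bounded $\xi$, and by Briand and Hu \cite{BH06,BH08} for unbounded $\xi$. All these proofs obtain compactness from the comparison theorem, which fails for systems. For continuous systems of linear growth, results are known in the Markovian case \cite{HLP}, under uniform continuity (see \cite{Ham} and the preprint \cite{LS}), and for weak solutions \cite{BR}. A quadratic system may have no solution, as Frei and dos Reis \cite{FdR} showed. Tevzadze \cite{Tev} solved such systems for small terminal values. For large Markovian data, Xing and \v Zitkovi\'c \cite{XZ} obtained compactness from H\"older estimates, under an a priori boundedness condition (AB) and a structural condition (BF) going back to Bensoussan and Frehse \cite{BF}.

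For large non-Markovian data, the general results restrict the \emph{increments} of $g$ as well as its growth. Projectable and sub-quadratic generators are treated in \cite{CN}, diagonal ones in \cite{HT,FHT23}, and triangular or related ones in \cite{Luo,JZ,Jac}. Fan, Hu and Tang \cite{FHT25} unified several of these results. Their local theorem assumes a growth condition (B1) and a Lipschitz condition (B2) which is triangular up to a small parameter, and their global theorems are built on it. Recent developments concern unbounded data \cite{FHT26}, weak interactions \cite{HSZ} and mean-field equations \cite{JLS}. The only existence theorem for all bounded non-Markovian data that we know beyond such structures is due to Wang \cite{Wang}. It treats the game system $g^i(z)=z^i(z^1+z^2)-\frac{c_i}{2}(z^i)^2$ with $n=2$ and $d=1$, in response to a question of Jackson \cite{Jac}. Its proof uses explicit solutions along line segments and an iteration of convex sets of attainable initial values. Wang also shows that uniqueness can fail for this system.

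In the present paper we show that existence requires no assumption on the increments of $g$ beyond continuity. Theorem \ref{thm:local} removes (B2) from the local existence theorem of \cite{FHT25} and weakens (B1). Theorem \ref{thm:global} and Corollary \ref{cor:AB} remove both (B1) and (B2) from the global existence theorem under (AB), and they contain the existence theorem of \cite{Wang}, for all $n$ and $d$. Theorem \ref{thm:principle} turns any pathwise a priori bound into a solution, for a class of generators that includes those of Bensoussan--Frehse type. It yields multi-dimensional versions of the existence theorems of Lepeltier--San Mart\'in and Briand--Hu (Theorems \ref{thm:linear} and \ref{thm:exp}). Condition (B2) is needed only for uniqueness (Proposition \ref{pro:unique}).

The proofs rest on one feature of backward equations. Two approximate solutions can be pasted together along an $\F_t$-event after time $t$, and the result can be extended backward to time $0$. This allows subsequences to be chosen at random, differently at each time. A minimality argument makes the choices consistent on a dense set of times. The use of limit sets of continuation values is inspired by the work of Mertens and Parthasarathy \cite{MP} on discrete-time stochastic games, and related sets appear in \cite{Wang}. Our argument uses no convexity and no continuous dependence on the terminal value.

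Section \ref{sec:main} contains the statements and examples. Section \ref{sec:compact} develops the compactness argument. Sections \ref{sec:local}, \ref{sec:global} and \ref{sec:unbounded} deal with local bounded, global bounded and global unbounded solutions. The Appendix collects estimates for bounded It\^o processes and does not depend on those sections.

\section{Notations and statement of main results}\label{sec:main}

\subsection{Notations}

All processes are progressively measurable, stopping times take values in $[0,T]$, and $\E_\tau:=\E[\,\cdot\,|\F_\tau]$. We write $|\cdot|$ for the Euclidean norm, $z^i$ for the $i$th row of $z$, and $e_1,\dots,e_n$ for the standard basis of $\R^n$. Conditions on $g$ are meant to hold ${\rm d}\p\times{\rm d}t$-a.e., for all values of the state variables. A \emph{solution} of \eqref{bsde} has $Y$ continuous and $\int_0^T(|g(s,Y_s,Z_s)|+|Z_s|^2)\dd s<\infty$ a.s.

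The spaces $\s^p$ and $\hcal^2$ carry the usual norms $\|\sup_t|Y_t|\|_{L^p}$ and $(\E\int_0^T|Z_t|^2\dd t)^{1/2}$. For a process $\rho\ge0$ and $\gamma>0$, put
\begin{gather*}
\|\rho\|_{\lcal^\infty}:=\Big\|\int_0^T\rho_s\dd s\Big\|_\infty,\qquad
\|\rho\|_{\mcal^\infty}:=\sup_\tau\Big\|\E_\tau\int_\tau^T\rho_s\dd s\Big\|_\infty,\\
\|\rho\|_{\ecal^\infty(\gamma)}:=\frac1\gamma\ln\sup_\tau\Big\|\E_\tau\exp\Big(\gamma\int_\tau^T\rho_s\dd s\Big)\Big\|_\infty,
\end{gather*}
and let $\|Z\|^2_{\BMO}:=\||Z|^2\|_{\mcal^\infty}$. Each symbol also denotes the set on which the quantity is finite. As in \cite{FHT25}, we fix constants $\gamma>0$, $\beta,\lambda,\theta\ge0$ and $\delta\in[0,1)$, a nondecreasing function $\phi:[0,\infty)\to[0,\infty)$, and non-negative processes
\[
\alpha\in\ecal^\infty(\gamma),\qquad \bar\alpha\in\mcal^\infty,\qquad \tilde\alpha\in\lcal^\infty,\qquad v\in\BMO .
\]

A \emph{frame} is a list $A_1,\dots,A_m$ of nonempty finite subsets of $\R^n$ such that the convex cone $V_i$ generated by $A_1\cup\dots\cup A_i$ is a linear subspace for each $i$, and $V_m=\R^n$. Let $P_i$ be the orthogonal projection onto $V_i$, and $P_0:=0$. There is a constant $\kappa$ such that
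\begin{equation}\label{kappa}
|P_ix|\le\kappa\max\{a^\top x:\ a\in A_1\cup\dots\cup A_i\},\qquad x\in\R^n,\quad 1\le i\le m,
\end{equation}
since the maximum is positive on the unit sphere of $V_i$. There are two main examples. One is the \emph{coordinate frame} $A_i=\{e_i,-e_i\}$, $1\le i\le n$. The other has $m=1$, in which case we say that $A=A_1$ \emph{positively spans} $\R^n$ and write $[y]_A:=\max_{a\in A}a^\top y$.

\subsection{Local bounded solution}

We use the following two assumptions.
\begin{itemize}
\item[(H0)] The function $g(\omega,t,\cdot,\cdot)$ is continuous.
\item[(H1)] There is a frame such that, for every $i$ and every $a\in A_i$,
\[
a^\top g(t,y,z)\le q_a(t,z)+\phi(|y|)+\theta|z|^2,
\]
where $q_a(t,z)$ is one of the following expressions, the choice depending on $a$:
\[
\text{(i) }\ \tilde\alpha_t+|a^\top z|\,(v_t+\lambda|P_iz|),\qquad
\text{(ii) }\ \alpha_t+\frac\gamma2|a^\top z|^2,\qquad
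\text{(iii) }\ \bar\alpha_t+\lambda|P_{i-1}z|^2 .
\]
\end{itemize}

\begin{thm}\label{thm:local}
Let $\xi$ be bounded and let $g$ satisfy {\rm(H0)} and {\rm(H1)}. There are $\theta_0,K,\eps_0>0$ such that, if $\theta\le\theta_0$, then \eqref{bsde} has a solution on $[(T-\eps_0)^+,T]$ with $\|Y\|_{\s^\infty}+\|Z\|_{\BMO}\le K$ on this interval. The constants $\theta_0$ and $K$ depend only on the frame, $\gamma$, $\lambda$, and upper bounds for
\[
\|\xi\|_\infty,\quad \|\alpha\|_{\ecal^\infty(\gamma)},\quad \|\bar\alpha\|_{\mcal^\infty},\quad \|\tilde\alpha\|_{\lcal^\infty},\quad \|v\|_{\BMO}.
\]
The constant $\eps_0$ depends on these quantities and on $\phi$.
\end{thm}

For uniqueness we recall the Lipschitz condition of \cite{FHT25}, as restated in \cite{FHT26} and up to a constant factor in $\phi$.
\begin{itemize}
\item[(B2)] With $w:=v_t+|z|+|\bar z|$, for each $i$ the difference $|g^i(t,y,z)-g^i(t,\bar y,\bar z)|$ is at most
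\[
\phi(|y|\vee|\bar y|)\Big\{w^{1+\delta}|y-\bar y|+w\sum_{j\le i}|z^j-\bar z^j|+(w^\delta+\theta w)\sum_{j>i}|z^j-\bar z^j|\Big\}.
\]
\end{itemize}
The next statement is essentially the contraction estimate of \cite[Section 3]{FHT25}.

\begin{pro}\label{pro:unique}
Assume {\rm(B2)} and let $K>0$. If $\theta$ is below a positive constant depending only on $K$, $n$, $\phi$, $\delta$ and $\|v\|_{\BMO}$, then on any interval $[t,T]$ there is at most one solution with $\|Y\|_{\s^\infty}+\|Z\|_{\BMO}\le K$. In particular, for $\theta=0$ there is at most one solution in $\s^\infty\times\BMO$.
\end{pro}

\begin{rmk}\label{rmk:local}
(i) The constant $\theta_0$ does not depend on $\phi$. Hence a sub-quadratic term such as $\phi(|y|)|z|^{1+\delta}$ may be added in (H1), since Young's inequality absorbs it at the cost of an arbitrarily small increase of $\theta$.

(ii) Take the coordinate frame. Up to sub-quadratic terms, the alternative (B1)(i) of \cite{FHT25} gives a bound of type (ii) for one of $\pm e_i$ and of type (iii) for the other. Its coercive term is not needed. The alternatives (B1)(ii) and (B1)(iii) give types (i) and (iii), respectively, for both signs. So Theorem \ref{thm:local} and Proposition \ref{pro:unique} contain \cite[Theorem 2.3]{FHT25}, and existence holds without (B2). The hypothesis $\alpha\in\ecal^\infty(p\gamma)$, $p>1$, made there is replaced by $\alpha\in\ecal^\infty(\gamma)$.

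(iii) The growth condition of \cite[Theorem 2.1]{FHT23}, which is not covered by (B1), gives bounds of type (i) and is included as well.
\end{rmk}

\subsection{Global bounded solution}

Our global assumption involves no ordering of the components.
\begin{itemize}
\item[(H2)] There is a finite set $A$ which positively spans $\R^n$ such that, for every $a\in A$,
\[
a^\top g(t,y,z)\le\tilde\alpha_t+\beta|y|+\phi(|y|)\one_{a^\top y<0}+|a^\top z|\big(v_t+\phi(|y|)(1+|z|)\big)+\theta|z|^2 .
\]
\end{itemize}

\begin{thm}\label{thm:global}
Let $\xi$ be bounded and let $g$ satisfy {\rm(H0)} and {\rm(H2)}. There is $\theta_0>0$, depending only on $A$, $\beta$, $\phi$, $T$, $\|\xi\|_\infty$, $\|\tilde\alpha\|_{\lcal^\infty}$ and $\|v\|_{\BMO}$, such that \eqref{bsde} has a solution in $\s^\infty\times\BMO$ on $[0,T]$ whenever $\theta\le\theta_0$.
\end{thm}

Since $|a^\top z|^2\le|a|\,|a^\top z|\,|z|$, the following is a special case with $\theta=0$.

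\begin{cor}\label{cor:AB}
Let $g$ satisfy {\rm(H0)} and, for some finite set $A$ which positively spans $\R^n$,
\begin{equation}\tag{AB}
a^\top g(t,y,z)\le\tilde\alpha_t+\gamma|a^\top z|^2,\qquad a\in A.
\end{equation}
Then \eqref{bsde} has a solution in $\s^\infty\times\BMO$ for every bounded $\xi$.
\end{cor}

Other a priori estimates can be used through the continuation argument of \cite{CN}.

\begin{cor}\label{cor:cont}
Let $\xi$ be bounded and let $g$ satisfy {\rm(H0)}. Suppose that {\rm(H1)} holds for every $\theta>0$, with only $\phi$ depending on $\theta$. If there is $R$ such that $|Y|\le R$ for every solution in $\s^\infty\times\BMO$ on every interval $[t,T]$, then \eqref{bsde} has a solution in $\s^\infty\times\BMO$ on $[0,T]$.
\end{cor}

\begin{rmk}
Theorem 2.6 of \cite{FHT25} assumes (AB), (B1), (B2) and a small $\theta$. By Corollary \ref{cor:AB}, only (AB) and continuity are needed for existence. Proposition 4.2 of \cite{FHT25} provides the bound $R$ of Corollary \ref{cor:cont} under the growth assumption (C1b) of that paper. Hence (B2) can also be replaced by (H0) in the existence part of \cite[Theorem 2.14]{FHT25}. We do not revisit \cite[Theorem 2.10]{FHT25}, whose assumptions were amended in \cite{FHT26}.
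\end{rmk}

\subsection{Global unbounded solution}

In this subsection $\rho\ge0$ is any process with $\int_0^T\rho_s\dd s<\infty$ a.s.
\begin{itemize}
\item[(H3)] There are a frame and a nondecreasing function $\psi\ge0$ with $\psi(u)=o(u^2)$ as $u\to\infty$ such that, for every $i$ and every $a\in A_i$,
\[
a^\top g(t,y,z)\le\rho_t+\phi(|y|)\big(\psi(|z|)+|a^\top z|\,|z|+|P_{i-1}z|^2\big).
\]
\end{itemize}
For the coordinate frame, this is the growth structure of \cite{BF,XZ}.

Given $\xi\in L^2$, we call $(Y,Z)\in\s^2\times\hcal^2$ a \emph{damped solution} if
\[
Y_t=\xi+\int_t^Tb_s\dd s-\int_t^TZ_s\dd B_s,\qquad b_s=\chi_s\,g(s,Y_s,Z_s),
\]
for some $[0,1]$-valued process $\chi$ such that $b$ is bounded. One-sided upper bounds on $g$ with a non-negative right-hand side pass to $b$.

\begin{thm}\label{thm:principle}
Let $\xi\in L^2$ and let $g$ satisfy {\rm(H0)} and {\rm(H3)}. Suppose that there is a continuous adapted process $X$ such that $|Y|\le X$ for all damped solutions. Then \eqref{bsde} has a solution with $|Y|\le X$.
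\end{thm}

\begin{thm}\label{thm:linear}
Let $\xi\in L^2$ and let $g$ satisfy {\rm(H0)} and $|g(t,y,z)|\le f_t+\beta(|y|+|z|)$ for some $f\in\hcal^2$. Then \eqref{bsde} has a solution in $\s^2\times\hcal^2$.
\end{thm}

\begin{thm}\label{thm:exp}
Let $g$ satisfy {\rm(H0)} and, for some finite set $A$ which positively spans $\R^n$,
\[
a^\top g(t,y,z)\le\rho_t+\beta[y]_A+\phi(|y|)\one_{a^\top y<0}+\frac\gamma2|a^\top z|^2,\qquad a\in A .
\]
If $\Xi:=\exp\big(\gamma e^{\beta T}([\xi]_A+\int_0^T\rho_s\dd s)\big)$ is integrable, then \eqref{bsde} has a solution with $[Y_t]_A\le\gamma^{-1}\ln\E_t[\Xi]$.
\end{thm}

\begin{rmk}
The exponent in Theorem \ref{thm:exp} is that of the scalar theory \cite{BH06,BH08}. For $\beta=0$ it cannot be lowered: if $n=1$ and $g=\frac\gamma2|z|^2$, then $e^{\gamma Y}$ is a positive local martingale, so that $\E e^{\gamma\xi}<\infty$. Theorem 2.2 of \cite{FHT26} gives existence and uniqueness when $g^i$ depends on $z$ only through $z^i$, a convexity-type inequality holds, and the data have all exponential moments. With $A=\{\pm e_1,\dots,\pm e_n\}$, Theorem \ref{thm:exp} gives existence from its growth bounds and continuity, with a single exponential moment.
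\end{rmk}

\subsection{Illustrating examples}

\begin{ex}[Games]
Let $g^i=z^i\ell^i(t,y,z)+f^i(t,y,z)$, where $\ell^i\in\R^d$ and $f^i\in\R$ are continuous in $(y,z)$, with $|\ell^i|\le v_t+\phi(|y|)(1+|z|)$ and $|f^i|\le\tilde\alpha_t+\beta|y|$. Then (H2) holds with $\theta=0$ and $A=\{\pm e_1,\dots,\pm e_n\}$. In particular,
\[
g^i(z)=z^i(z^1+\dots+z^n)^\top-\frac{c_i}2|z^i|^2
\]
is solvable for all $n$, $d$, $c_i\in\R$ and bounded $\xi$. The case $n=2$, $d=1$ is due to Wang \cite{Wang}.
\end{ex}

\begin{ex}[Incomplete market equilibrium]
Let $d=2$, write $z^i=(\mu^i,\nu^i)$, and let $c_1,\dots,c_n>0$ have sum $1$. The system of Kardaras, Xing and \v Zitkovi\'c \cite{KXZ} has the generator
\[
g^i(z)=-\tfrac12(\nu^i)^2+\tfrac12\bar\mu^2-\bar\mu\mu^i,\qquad \bar\mu:=\sum_jc_j\mu^j .
\]
It was solved in \cite{KXZ} under smallness conditions and in \cite[Theorem 3.1]{XZ} for Markovian data. Since $-g^i\le\frac12|z^i|^2$ and $\sum_ic_ig^i\le0$, (AB) holds with $A=\{-e_1,\dots,-e_n,c\}$. So there is a solution in $\s^\infty\times\BMO$ for every bounded $\xi$.
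\end{ex}

In the next two examples $d=1$, and we identify $\R^2$ with $\mathbb C$. The first adapts the complex exponential counterexample for linear equations discussed in \cite{JZ}, which goes back to \'Emery.

\begin{ex}[Uniqueness fails without (B2)]
Let $n=3$ and $w:=z^2+\ii z^3-(1+\ii)z^1$. Take a smooth $\zeta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac1{16}]$ and to $0$ on $[\frac14,\infty)$. Set $g=0$ when $z^1=0$, and otherwise
\[
g^1:=0,\qquad g^2+\ii g^3:=\ii z^1w\,\zeta(|w|^2/|z^1|^2).
\]
Where $g\ne0$ we have $|z^2|,|z^3|\ge|z^1|/2$, so $|g^j(z)|\le2|z^j|^2$ for each $j$. Thus (AB) holds, and so does (B1) of \cite{FHT25} with $\theta=0$. Moreover $|g(z)-g(\bar z)|\le C(|z|+|\bar z|)|z-\bar z|$, because $g$ is homogeneous of degree two and smooth off the origin.

Let $M$ be the martingale $\int_0^\cdot(T-s)^{-1/2}\dd B_s$ stopped when it reaches $\pm\pi/2$, which happens before $T$. Write ${\rm d}M=h\dd B$, so that $h\in\BMO$. For $c\in\mathbb C$ with $|c|\le1/8$, put
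\[
Y^1:=M,\qquad Y^2+\ii Y^3:=(1+\ii)M+c\,(1+e^{-2\ii M}).
\]
Along this process $z^1=h$ and $w=-2\ii che^{-2\ii M}$. The drift of $Y^2+\ii Y^3$ is $-2ch^2e^{-2\ii M}=-\ii hw$. We obtain a continuum of solutions in $\s^\infty\times\BMO$, all with terminal value $(M_T,M_T,M_T)$.

Similarly, for $n=2$, $g(z)=\ii\theta|z|z$ and $\xi=0$, both $0$ and $(1+e^{-2\ii M})/(2\theta)$ are solutions. So the bound $K$ in Proposition \ref{pro:unique} cannot be omitted when $\theta>0$.
\end{ex}

\begin{ex}[(H3) cannot be replaced by quadratic growth]\label{ex:circle}
Let $n=2$ and $t_k=2^{-k}T$ for $k\ge0$. On $[t_{k+1},t_k]$ let $M^k$ be $h_k(B-B_{t_{k+1}})$ stopped at $\pm\pi$. Choose the constant $h_k$ so large that $F_k:=\{|M^k_{t_k}|<\pi\}$ has probability at most $2^{-k}$. Put
\[
g(t,y,z):=\tfrac12\,y\,\big(1\wedge(2-|y|)^+\big)\big(|z|^2\wedge h_k^2\big),\qquad t\in(t_{k+1},t_k].
\]
By the Borel--Cantelli lemma, $\tau:=T\wedge\inf\{t_k:F_k\text{ occurs}\}$ is positive. Let $Y_t:=(-1)^ke^{\ii M^k_t}$ for $t\in(t_{k+1},t_k]$ with $t\le\tau$, let $Y_t:=Y_\tau$ for $t>\tau$, and set $\xi:=Y_T$.

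We have $|g|\le|z|^2$, and all damped solutions are bounded by $2$ (see Lemma \ref{lem:cut}). By It\^o's formula, $Y$ solves \eqref{bsde} on each $[t_k,T]$. There $g$ is bounded and Lipschitz, so every bounded solution on $[0,T]$ agrees with $Y$ on $(0,T]$. But $Y_{t_{k+1}}=(-1)^k$ for large $k$, so $Y$ has no limit at $0$. Hence there is no bounded solution.
\end{ex}

\begin{rmk}
In Example \ref{ex:circle} the energy $\int|Z|^2\dd t$ diverges near $0$. We do not know whether (H3) can be replaced by quadratic growth when the damped solutions are bounded in $\s^\infty\times\BMO$, as happens for bounded $\xi$ if $y^\top g\le0$.
\end{rmk}

\section{Compactness of approximate solutions}\label{sec:compact}

\subsection{A selection lemma}

Let $X\ge0$ be a continuous adapted process and let $\mathcal D$ be a countable, totally ordered family of stopping times. For a finite set $\pi=\{\tau_1\le\dots\le\tau_N\}\subset\mathcal D$, let $\mathbb X_\pi$ be the set of tuples $x=(x_\tau)_{\tau\in\pi}$ in which $x_\tau$ is an $\F_\tau$-measurable vector in $\R^n$ with $|x_\tau|\le X_\tau$. With the metric
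\[
d_\pi(x,x'):=\sum_{\tau\in\pi}\E\big[1\wedge|x_\tau-x'_\tau|\big],
\]
this space is complete. It is separable because $\F_T$ is countably generated up to null sets.

For $C\subset\mathbb X_\pi$, let $C_{\ge j}$ be its projection on the coordinates $\tau_j,\dots,\tau_N$. We call $C$ \emph{stable} if it is nonempty and, for every $j$,
\[
x,x'\in C_{\ge j},\quad F\in\F_{\tau_j}\qquad\Longrightarrow\qquad \one_Fx+\one_{F^c}x'\in C_{\ge j}.
\]
The projection of a stable set on a subset of $\pi$ is stable.

We use the measurable Bolzano--Weierstrass theorem (see \cite{KS}). It states that if $x^k$ are $\mathcal G$-measurable vectors in $\R^n$ with $\sup_k|x^k|<\infty$ a.s., then there are $\mathcal G$-measurable positive integers $\nu_1<\nu_2<\cdots$ such that $x^{\nu_l}$ converges a.s.

\begin{lem}\label{lem:nested}
If $C^1\supset C^2\supset\cdots$ are stable subsets of $\mathbb X_\pi$, then $\bigcap_k\overline{C^k}$ is stable. In particular, it is nonempty.
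\end{lem}

\begin{proof}
Put $G_j:=\bigcap_k\overline{C^k_{\ge j}}$ for $1\le j\le N$, and let $G_{N+1}$ consist of the empty tuple. A countable pasting is a limit in probability of finite ones. Therefore each $\overline{C^k_{\ge j}}$, and hence $G_j$, is closed under pasting along countable $\F_{\tau_j}$-measurable partitions. Deleting the first coordinate maps $G_j$ into $G_{j+1}$. It suffices to prove that this map is onto, for then $G_1\ne\emptyset$ and $(G_1)_{\ge j}=G_j$ for all $j$.

Let $x\in G_{j+1}$. Choose $(u^k,x^k)\in C^k_{\ge j}$, with $u^k$ the coordinate at $\tau_j$, such that $x^k$ is within distance $2^{-k}$ of $x$. Then $x^k\to x$ a.s. Since $|u^k|\le X_{\tau_j}$, there are $\F_{\tau_j}$-measurable $\nu_1<\nu_2<\cdots$ such that $u^{\nu_l}$ converges a.s.\ to some $u$. As $\nu_l\ge l$,
\[
(u^{\nu_l},x^{\nu_l})=\sum_{k\ge l}\one_{\nu_l=k}\,(u^k,x^k)\in\overline{C^l_{\ge j}} .
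\]
The left-hand side converges a.s.\ to $(u,x)$, so $(u,x)\in G_j$.
\end{proof}

\begin{lem}\label{lem:select}
Let $\ycal_1\supset\ycal_2\supset\cdots$ be sets of continuous adapted $\R^n$-valued processes with $|Y|\le X$. Suppose that $\{(Y_\tau)_{\tau\in\pi}:Y\in\ycal_k\}$ is stable for every $k$ and every finite $\pi\subset\mathcal D$. Then there are $Y^k\in\ycal_k$ such that $Y^k_\tau$ converges in probability for every $\tau\in\mathcal D$.
\end{lem}

\begin{proof}
Let the finite sets $\pi_1\subset\pi_2\subset\cdots$ exhaust $\mathcal D$, and let $p_l$ denote restriction to $\pi_l$. Put $W^0_l:=\bigcap_k\overline{p_l(\ycal_k)}$. Call a sequence $(W_l)_{l\ge1}$ a \emph{tower} if, for all $l$, the set $W_l$ is closed and stable, $W_l\subset W_l^0$, and $p_l(W_{l+1})\subset W_l$. By Lemma \ref{lem:nested} and the continuity of $p_l$, the sequence $(W^0_l)$ is a tower.

Order the towers by termwise inclusion, and consider a chain. For fixed $l$, separability shows that the intersection of the $l$th terms equals the intersection of countably many of them, hence of a decreasing sequence of them. It is stable by Lemma \ref{lem:nested}. So the termwise intersection of a chain is a tower, and Zorn's lemma gives a minimal tower $(W_l)$.

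Fix $l$, and replace $W_j$ by $\overline{p_j(W_{l+1})}$ for each $j\le l$. These sets are stable, by Lemma \ref{lem:nested} applied to a constant sequence. The result is a tower contained in the original one. By minimality,
\[
W_l=\overline{p_l(W_{l+1})},\qquad l\ge1 .
\]
As in the Mittag-Leffler theorem on inverse limits, we can now choose $w^l\in W_l$ recursively with $d_{\pi_l}(p_lw^{l+1},w^l)\le2^{-l}$. For each $\tau\in\mathcal D$, the sequence $w^l_\tau$ is then Cauchy in probability. Finally, since $w^l\in W^0_l$, there is $Y^l\in\ycal_l$ with $d_{\pi_l}(p_lY^l,w^l)\le2^{-l}$.
\end{proof}

\subsection{From dyadic times to strong convergence}

An \emph{It\^o triple} $(Y,Z,b)$ satisfies ${\rm d}Y=-b\dd t+Z\dd B$, with $\int_0^T(|b|+|Z|^2)\dd t<\infty$ a.s. Given a frame, we say that it is of \emph{class} $(R,\lambda,\rho,\theta)$ if
\begin{equation}\label{class}
|Y|\le R,\qquad a^\top b\le\rho+\lambda\big(|a^\top Z|\,|Z|+|P_{i-1}Z|^2\big)+\theta|Z|^2\quad\text{for all $i$ and $a\in A_i$}.
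\end{equation}
If $\theta\le1$, then \eqref{kappa} gives $\Gamma>0$, depending only on $\lambda$ and the frame, such that
\begin{equation}\label{Gamma}
|b|\le\Gamma(\rho+|Z|^2).
\end{equation}
Let $D_j:=\{l2^{-j}T:0\le l\le2^j\}$ and $D:=\bigcup_jD_j$.

\begin{pro}\label{pro:closure}
There is $\theta_*=\theta_*(R,\lambda)>0$, depending only on $R$, $\lambda$ and the frame, with the following property. Let $\|\rho\|_{\mcal^\infty}\le R$, let $L\ge0$ be a constant, and let $(Y^k,Z^k,b^k)$ be It\^o triples of class $(R,\lambda,\rho+L,\theta_*)$. Suppose that $Y^k_s$ converges in probability for every $s\in D$. Then, along a subsequence, $Y^k$ converges in measure on $\Omega\times[0,T]$ and $Z^k$ converges in $\hcal^2$.
\end{pro}

\begin{proof}
Let $\theta_1,K_1,C_1,\nu$ be the constants of Proposition \ref{pro:A3} for $(R+1,\lambda)$. Put $\eps:=1/(16\Gamma)$ and choose $\theta_*\in(0,\theta_1]$ such that
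\begin{equation}\label{thetastar}
2C_1(2\theta_*)^\nu<\eps .
\end{equation}
It is enough to treat separately the intervals of a dyadic partition whose mesh $h$ satisfies $Lh\le1$. On each of them $\rho+L$ has $\mcal^\infty$-norm at most $R+1$. To lighten the notation, we call the interval $[0,T]$ and write $\rho$ for $\rho+L$.

We have $\|Z^k\|_{\BMO}\le K_1$. By \eqref{Gamma} and (F1) in the Appendix, $\int_0^T(|b^k|+|Z^k|^2)\dd t$ is bounded in $L^2$. Pass to a subsequence along which $Z^k\to Z$ weakly in $\hcal^2$ and $\int_0^s|b^k|\dd t\to\Theta_s$ weakly in $L^2$ for each $s\in D$. Let $\eta_s:=\lim_kY^k_s$ for $s\in D$, and $M:=\int_0^\cdot Z\dd B$. Closed convex sets are weakly closed, so
\[
|\eta_{s'}-\eta_s-(M_{s'}-M_s)|\le\Theta_{s'}-\Theta_s,\qquad s<s'\text{ in }D .
\]
In particular $\Theta$ is nondecreasing on $D$. Hence, almost surely, $\eta$ has a right limit along $D$ at every point of $[0,T)$.

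\emph{Step 1: convergence in measure.} Let $t^{(j)}:=\min\{s\in D_j:s\ge t\}$. The bounds on $b^k$ and $Z^k$ give
\[
\sup_k\int_0^T\E|Y^k_t-Y^k_{t^{(j)}}|\dd t\le C2^{-j/2}.
\]
Since $Y^k_s$ converges in $L^1$ for $s\in D_j$, the sequence $Y^k$ is Cauchy in $L^1({\rm d}\p\times{\rm d}t)$.

\emph{Step 2: a random covering.} For $s\in D$ and $t\le s$, set
\[
\Lambda^s_t:=\E_t|\eta_s|^2-|\E_t\eta_s|^2+\E_t\int_t^s\rho_u\dd u .
\]
Brownian martingales are continuous, so $\Lambda^s$ is continuous, and $\Lambda^s_s=0$. Put $O_s:=\{t<s:\Lambda^s_t<\theta_*\}$ for $s<T$, and $O_T:=\{t\le T:\Lambda^T_t<\theta_*\}$. These random sets are open in $[0,T]$, and $T\in O_T$. We claim that they cover $[0,T]$ a.s.

Let $\sigma$ be the first uncovered time, or $T$ if there is none. The uncovered set is closed and progressively measurable, so $\sigma$ is a stopping time, and $\sigma$ is uncovered on $\{\sigma<T\}$. On this event let $\sigma_j$ be the first point of $D_j$ strictly after $\sigma$, and elsewhere let $\sigma_j:=T$. Then $\Lambda^{\sigma_j}_\sigma\ge\theta_*$ on $\{\sigma<T\}$. Since $\sigma_j$ is $\F_\sigma$-measurable and takes finitely many values,
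\[
\Lambda^{\sigma_j}_\sigma=\E_\sigma|\eta_{\sigma_j}|^2-|\E_\sigma\eta_{\sigma_j}|^2+\E_\sigma\int_\sigma^{\sigma_j}\rho_u\dd u .
\]
The bounded sequence $\eta_{\sigma_j}$ converges a.s., and its limit is measurable with respect to $\bigcap_j\F_{\sigma_j}=\F_\sigma$. By dominated convergence, $\Lambda^{\sigma_j}_\sigma\to0$ a.s. Thus $\p(\sigma<T)=0$, which proves the claim.

\emph{Step 3: uniform closeness.} Define $\Lambda^{k,s}$ like $\Lambda^s$, with $Y^k_s$ in place of $\eta_s$. Apply \eqref{small} with $c=\E_tY^k_s$. By continuity in $t$, almost surely
\[
|Y^k_t-\E_tY^k_s|\le C_1\big(\theta_*+\Lambda^{k,s}_t\big)^\nu\qquad\text{for all }t\le s .
\]
Fix $j$. By Doob's inequality,
\[
r_k:=\max_{s\in D_j}\,\sup_{t\le s}\big(|\Lambda^{k,s}_t-\Lambda^s_t|+|\E_t[Y^k_s-\eta_s]|\big)\longrightarrow0\quad\text{in probability}.
\]
On the event that $(O_s)_{s\in D_j}$ covers $[0,T]$, we have
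\[
\sup_t|Y^k_t-Y^l_t|\le C_1(2\theta_*+r_k)^\nu+C_1(2\theta_*+r_l)^\nu+r_k+r_l .
\]
By Step 2 and the compactness of $[0,T]$, the probability of this event tends to $1$ as $j\to\infty$. Let $\sigma_{kl}:=T\wedge\inf\{t:|Y^k_t-Y^l_t|\ge\eps\}$. In view of \eqref{thetastar}, $\p(\sigma_{kl}<T)\to0$ as $k,l\to\infty$.

\emph{Step 4: convergence of $Z^k$.} We absorb the quadratic terms as in \cite{Kob}. Put $\Delta:=Y^k-Y^l$ and $\delta_k:=\|Z^k-Z\|^2_{\hcal^2}$. By \eqref{Gamma}, $|b^k|\le\Gamma(\rho+2|Z|^2+2|Z^k-Z|^2)$. It\^o's formula for $|\Delta|^2$ on $[0,\sigma_{kl}]$ gives
\[
\E\int_0^{\sigma_{kl}}|Z^k-Z^l|^2\dd t\le\E|\Delta_{\sigma_{kl}}|^2+4\Gamma\,\E\int_0^T|\Delta|\,(\rho+2|Z|^2)\dd t+4\Gamma\eps(\delta_k+\delta_l).
\]
As $k,l\to\infty$, the first term on the right tends to $0$ by Step 3 and the convergence of $Y^k_T$. The second tends to $0$ by Step 1 and dominated convergence. Also
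\[
\E\int_{\sigma_{kl}}^T|Z^k-Z^l|^2\dd t\le C\,\p(\sigma_{kl}<T)^{1/2}\longrightarrow0 .
\]
Hence $\|Z^k-Z^l\|^2_{\hcal^2}\le\frac14(\delta_k+\delta_l)+o(1)$. By weak lower semicontinuity, $\delta_k\le\liminf_l\|Z^k-Z^l\|^2_{\hcal^2}$. It follows that $\limsup_k\delta_k\le\frac12\limsup_k\delta_k<\infty$, so $\delta_k\to0$.
\end{proof}

\subsection{An existence criterion}

We call a family of It\^o triples \emph{controlled} if the following two conditions hold.
\begin{itemize}
\item[(a)] There is a continuous adapted process $X$ such that $|Y|\le X$ for all members.
\item[(b)] There are stopping times $0=\tau_0\le\tau_1\le\cdots$ with $\p(\tau_N=T)\to1$ such that, for each $N\ge1$, the members stopped at $\tau_N$ are all of one class $(R,\lambda,\rho+L,\theta_*(R,\lambda))$ with $\|\rho\|_{\mcal^\infty}\le R$. The data $R,\lambda,\rho,L$ may depend on $N$.
\end{itemize}
A bounded generator $f$ is \emph{solvable} if, for every stopping time $\tau$ and every $\eta\in L^2(\F_\tau)$, the BSDE with terminal value $\eta$ and generator $\one_{[0,\tau)}f$ has a solution in $\s^2\times\hcal^2$. Given bounded generators $g_1,g_2,\dots$, a \emph{switched solution of level $k$} is an It\^o triple such that
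\[
(Y,Z)\in\s^2\times\hcal^2,\qquad Y_T=\xi,\qquad b_t=g_{J_t}(t,Y_t,Z_t),
\]
for some bounded integer-valued process $J\ge k$. We say that $(Y,Z)$ is a \emph{limit} of $(Y^k,Z^k)$ if $\sup_t|Y^k_t-Y_t|+\int_0^T|Z^k-Z|^2\dd t\to0$ in probability.

\begin{lem}\label{lem:switch}
Let $\xi\in L^2$ and let $g$ satisfy {\rm(H0)}. Let $g_k$ be solvable bounded generators such that $g_k(\omega,t,\cdot,\cdot)\to g(\omega,t,\cdot,\cdot)$ locally uniformly, for a.e.\ $(\omega,t)$. If the switched solutions form a controlled family, then \eqref{bsde} has a solution which is a limit of switched solutions.
\end{lem}

\begin{proof}
Let $\ycal_k$ be the set of first components of switched solutions of level $k$. These sets are nonempty and decreasing. Take two switched solutions of level $k$, a stopping time $\tau$ and $F\in\F_\tau$. On $[\tau,T]$, use the first solution and its process $J$ on $F$, and the second on $F^c$. On $[0,\tau)$, put $J=k$ and use a solution for $g_k$ whose value at $\tau$ is the pasted one. This produces a switched solution of level $k$. So the stability hypothesis of Lemma \ref{lem:select} holds for the totally ordered family
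\[
\mathcal D:=\{(s\vee\tau_{N-1})\wedge\tau_N:\ s\in D,\ N\ge1\}.
\]
We obtain switched solutions $(Y^k,Z^k,b^k)$ of level $k$ such that $Y^k$ converges in probability at each time in $\mathcal D$. Then
\[
Y^k_{s\wedge\tau_N}=Y^k_0+\sum_{j=1}^N\big(Y^k_{(s\vee\tau_{j-1})\wedge\tau_j}-Y^k_{\tau_{j-1}}\big)
\]
converges in probability for all $s\in D$ and $N\ge1$.

Apply Proposition \ref{pro:closure} to the triples stopped at $\tau_N$, and take a diagonal subsequence. We may assume that $(Y^k,Z^k)\to(Y,Z)$ a.e.\ on $\Omega\times[0,T]$, and that $\E\int_0^{\tau_N}|Z^k-Z|^2\dd t\to0$ for each $N$. Since the levels tend to infinity, (H0) gives $b^k\to g(\cdot,Y,Z)$ a.e. By \eqref{Gamma}, the sequence $b^k\one_{[0,\tau_N]}$ is uniformly integrable. Hence
\[
\int_0^T\big(|b^k_t-g(t,Y_t,Z_t)|+|Z^k_t-Z_t|^2\big)\dd t\longrightarrow0\quad\text{in probability}.
\]
Thus $Y^k$ converges uniformly in probability to a continuous process. This process equals $Y$ a.e., and together with $Z$ it solves \eqref{bsde}.
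\end{proof}

\begin{pro}\label{pro:criterion}
Let $\xi\in L^2$ and let $g$ satisfy {\rm(H0)}. If the damped solutions form a controlled family, then \eqref{bsde} has a solution which is a limit of damped solutions.
\end{pro}

\begin{proof}
We first show that every bounded generator satisfying (H0) is solvable. This class is closed under multiplication by $\one_{[0,\tau)}$. So let $f$ satisfy (H0) and $|f|\le L$, and let $\eta\in L^2$ be the terminal value. Mollification in $(y,z)$ gives Lipschitz generators $f_k$, bounded by $L$, which converge locally uniformly to $f$. They are solvable by \cite{PP}. The switched solutions are bounded in $\s^2\times\hcal^2$ and satisfy $|Y_t|\le X_t:=\E_t|\eta|+LT$. They are controlled, with the coordinate frame, $\lambda=0$, $\rho=0$ and $\tau_N:=T\wedge\inf\{t:X_t\ge X_0+N\}$. Lemma \ref{lem:switch} and Fatou's lemma give a solution in $\s^2\times\hcal^2$.

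For general $g$, put $g_k:=kg/(k\vee|g|)$. These generators are bounded and satisfy (H0), so they are solvable. They converge locally uniformly to $g$, and their switched solutions are damped solutions. Apply Lemma \ref{lem:switch} again.
\end{proof}

For bounded solutions we use the cut-off $\zeta_R(y):=1\wedge(R+1-|y|)^+$.

\begin{lem}\label{lem:cut}
If $|\xi|\le R$ and $g$ vanishes for $|y|\ge R+1$, then every damped solution satisfies $|Y|\le R+1$.
\end{lem}

\begin{proof}
Let $\sigma:=\inf\{s\ge t:|Y_s|\le R+1\}$, so that $\sigma\le T$. The drift vanishes on $[t,\sigma)$, and hence $Y_t=\E_tY_\sigma$.
\end{proof}

\section{Local bounded solution: proof of Theorem \ref{thm:local} and Proposition \ref{pro:unique}}\label{sec:local}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Constants in this proof depend only on the quantities allowed for $\theta_0$ and $K$. Put $\rho^0:=\alpha+\bar\alpha+\tilde\alpha+v^2$, which belongs to $\mcal^\infty$ by Jensen's inequality. For $a\in A_i$ we have $|a^\top z|\le|a|\,|P_iz|$. Hence, for a constant $\lambda'$,
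\begin{equation}\label{qa}
q_a(t,z)\le\rho^0_t+\lambda'\big(|a^\top z|\,|P_iz|+|P_{i-1}z|^2\big).
\end{equation}
By Lemma \ref{lem:A1}, there is a constant $p>1$ such that $\|\alpha\|_{\ecal^\infty(p\gamma)}$ is bounded by a constant.

\emph{Step 1: a conditional bound.} Let $(Y,Z,b)$ be an It\^o triple with $(Y,Z)\in\s^\infty\times\BMO$ and $Y_T=\xi$. Suppose that $a^\top b\le q_a(\cdot,Z)+r$ for all vectors $a$ of the frame, where $r\ge0$. For $a$ of type (i), let $\Q^a$ be the measure of (F3) with $u=v+\lambda|Z|$. Assume that
\begin{equation}\label{rsmall}
\|r\|_{\mcal^\infty}\le1\wedge\frac{p-1}{2p\gamma},\qquad \E^{\Q^a}_t\int_t^Tr_s\dd s\le1\quad\text{for all $t$ and all $a$ of type (i)}.
\end{equation}
We claim that $|Y|\le R$ for a constant $R\ge\|\xi\|_\infty$.

Suppose that $\|P_{i-1}Y\|_{\s^\infty}$ and $\|P_{i-1}Z\|_{\BMO}$ are bounded by constants, which is trivial for $i=1$. Let $a\in A_i$. For type (i), (F3) gives
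\[
a^\top Y_t\le\|a^\top\xi\|_\infty+\|\tilde\alpha\|_{\lcal^\infty}+1 .
\]
For type (ii), the process $\exp(\gamma a^\top Y+\gamma\int_0^\cdot(\alpha+r)\dd s)$ is a local submartingale. By H\"older's inequality and (F1), it is dominated by an integrable variable, and
\[
e^{\gamma a^\top Y_t}\le\E_t\exp\Big(\gamma a^\top\xi+\gamma\int_t^T(\alpha_s+r_s)\dd s\Big)\le2\exp\big(\gamma\|a^\top\xi\|_\infty+\gamma\|\alpha\|_{\ecal^\infty(p\gamma)}\big).
\]
For type (iii), taking conditional expectations gives
\[
a^\top Y_t\le\|a^\top\xi\|_\infty+\|\bar\alpha\|_{\mcal^\infty}+\lambda\|P_{i-1}Z\|^2_{\BMO}+1 .
\]
By \eqref{kappa}, $\|P_iY\|_{\s^\infty}$ is bounded by a constant. So is $\|P_iZ\|_{\BMO}$, by \eqref{qa} and Proposition \ref{pro:A2} with $\varrho=\rho^0+r$. The claim follows by induction on $i$.

\emph{Step 2: choice of $\theta_0$ and $\eps_0$.} Let $\eps\phi(R+1)\le1$, put $I:=[(T-\eps)^+,T]$, and consider the generator $\hat g:=\one_I\,\zeta_R\,g$. Put $R':=R+1+\|\rho^0\|_{\mcal^\infty}$. By Lemma \ref{lem:cut} and \eqref{qa}, every damped solution for $\hat g$ is of class
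\[
\big(R',\ \lambda',\ \rho^0+\phi(R+1)\one_I,\ \theta\big),
\]
and the third entry has $\mcal^\infty$-norm at most $R'$. For small $\theta$, Proposition \ref{pro:A3} gives $\|Z\|_{\BMO}\le K_1$ for a constant $K_1$.

Such a solution satisfies the inequalities of Step 1 with $r:=\phi(R+1)\one_I+\theta|Z|^2$, and
\[
\|r\|_{\mcal^\infty}\le\eps\phi(R+1)+\theta K_1^2 .
\]
By (F1) and (F2), $\E_t^{\Q^a}\int_t^Tr_s\dd s\le C\|r\|_{\mcal^\infty}$ for a constant $C$. Hence there is a constant $\theta_0\in(0,\theta_*(R',\lambda')]$ such that \eqref{rsmall} holds when $\theta\le\theta_0$ and $\eps=\eps_0:=\theta_0/(1+\phi(R+1))$.

All damped solutions for $\hat g$ now satisfy $|Y|\le R$, and they are controlled with $\tau_N=T$ for $N\ge1$. Proposition \ref{pro:criterion} gives a solution for $\hat g$ with $|Y|\le R$, and $\|Z\|_{\BMO}\le K_1$ by Fatou's lemma. Since $\zeta_R(Y)=1$, it solves \eqref{bsde} on $I$.
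\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:unique}]
Let $(\Delta Y,\Delta Z)$ be the difference of two such solutions $(Y,Z)$ and $(\bar Y,\bar Z)$, and suppose that $\Delta Y_s=0$. Taking norms on $[t\vee(s-\eps),s]$, put $N_i:=\|\Delta Y^i\|_{\s^\infty}+\|\Delta Z^i\|_{\BMO}$ and $N:=\sum_iN_i$. Let $w:=v+|Z|+|\bar Z|$. By (B2), the difference of the $i$th generators can be written as $\Delta Z^i\ell^i+f^i$, where $|\ell^i|\le\phi(K)w$ and
\[
|f^i|\le\phi(K)\Big\{w^{1+\delta}|\Delta Y|+w\sum_{j<i}|\Delta Z^j|+(w^\delta+\theta w)\sum_{j>i}|\Delta Z^j|\Big\}.
\]
Let $\Q$ be the measure of (F2) for $\ell^i$. For stopping times $\tau$ in the interval,
\[
|\Delta Y^i_\tau|^2+\E^\Q_\tau\int_\tau^s|\Delta Z^i|^2\dd u=\E^\Q_\tau\Big[\Big(\int_\tau^sf^i\dd u\Big)^2\Big].
\]
By (F1), (F2) and H\"older's inequality, $N_i\le C(\eps^{(1-\delta)/2}+\theta)N+C\sum_{j<i}N_j$. Induction on $i$ gives $N\le C'(\eps^{(1-\delta)/2}+\theta)N$, with $C'$ independent of $s$, $\eps$ and $\theta$. So $N=0$ when $\eps$ and $\theta$ are small. Start at $s=T$ and iterate.
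\end{proof}

\section{Global bounded solution: proof of Theorem \ref{thm:global} and Corollary \ref{cor:cont}}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Put $\bar a:=\max_{a\in A}|a|$ and
\[
c:=\bar a\|\xi\|_\infty+\|\tilde\alpha\|_{\lcal^\infty}+1,\qquad R:=\kappa c\,e^{\kappa\beta T}\ge\|\xi\|_\infty,\qquad \phi_R:=\phi(R+1).
\]
Consider a damped solution for the generator $\zeta_Rg$. By Lemma \ref{lem:cut} and (H2), it is of class $(R',\lambda',\rho,\theta)$ for the frame $A$, where
\[
\rho:=\tilde\alpha+\beta(R+1)+\phi_R+(v+\phi_R)^2,\qquad \lambda':=\phi_R+\bar a,\qquad R':=R+1+\|\rho\|_{\mcal^\infty}.
\]
For small $\theta$, Proposition \ref{pro:A3} bounds $\|Z\|_{\BMO}$ uniformly. Let $\Q^a$ be the measure of (F3) with $u=v+\phi_R(1+|Z|)$. By (F2), we can choose $\theta_0\le\theta_*(R',\lambda')$ such that $\theta\,\E^{\Q^a}_t\int_t^T|Z|^2\dd s\le1$ for all damped solutions whenever $\theta\le\theta_0$.

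Fix $t$ and $a\in A$, and let $\tau:=T\wedge\inf\{s\ge t:a^\top Y_s\le0\}$. The indicator in (H2) vanishes on $[t,\tau)$, and $a^\top Y_\tau\le\bar a\|\xi\|_\infty$. Writing $y(s):=\|\sup_{u\ge s}|Y_u|\|_\infty$, we obtain from (F3) that
\[
a^\top Y_t\le c+\beta\int_t^Ty(s)\dd s .
\]
By \eqref{kappa} and Gronwall's inequality, $|Y|\le R$. The damped solutions are controlled with $\tau_N=T$ for $N\ge1$. Proposition \ref{pro:criterion} gives a solution for $\zeta_Rg$ with $|Y|\le R$ and $Z\in\BMO$. It solves \eqref{bsde}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cont}]
Take $\theta_0$ from Theorem \ref{thm:local} for terminal values bounded by $R\vee\|\xi\|_\infty$. Use (H1) with $\theta=\theta_0$, which fixes $\phi$ and then $\eps_0$. The same constants serve for every terminal time $T'\le T$. By the assumed bound, Theorem \ref{thm:local} can be applied successively with terminal times $T,T-\eps_0,\dots$. Concatenate the finitely many solutions obtained.
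\end{proof}

\section{Global unbounded solution: proof of Theorems \ref{thm:principle}, \ref{thm:linear} and \ref{thm:exp}}\label{sec:unbounded}

\begin{proof}[Proof of Theorem \ref{thm:principle}]
For $N\ge1$, let $R:=X_0+N$, $\lambda:=\phi(R)$, and
\[
\tau_N:=T\wedge\inf\Big\{t:X_t+\int_0^t\rho_s\dd s\ge R\Big\},\qquad L:=\sup_{u\ge0}\big(\phi(R)\psi(u)-\theta_*(R,\lambda)u^2\big)<\infty .
\]
By (H3), the damped solutions stopped at $\tau_N$ are of class $(R,\lambda,\rho\one_{[0,\tau_N]}+L,\theta_*(R,\lambda))$. So they are controlled, and Proposition \ref{pro:criterion} gives a solution which is a limit of damped solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Assumption (H3) holds with $\psi(u)=1+u$. For a damped solution,
\[
2Y^\top b\le f^2+c|Y|^2+\tfrac12|Z|^2,\qquad c:=1+2\beta+2\beta^2 .
\]
It\^o's formula for $e^{ct}|Y_t|^2$ gives
\[
|Y_t|^2+\frac12\E_t\int_t^T|Z_s|^2\dd s\le e^{cT}\,\E_t\Big[|\xi|^2+\int_0^Tf_s^2\dd s\Big]=:X_t^2 .
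\]
The same formula and the Burkholder--Davis--Gundy inequality bound the damped solutions in $\s^2\times\hcal^2$. Theorem \ref{thm:principle} applies, and the solution constructed there lies in $\s^2\times\hcal^2$ by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Assumption (H3) holds for the frame $A$, and $\xi\in L^2$ by \eqref{kappa}. For a damped solution, use the test functions of \cite{BH08}:
\[
\Phi^a_t:=\exp\Big(\gamma e^{\beta t}a^\top Y_t+\gamma\int_0^te^{\beta s}\rho_s\dd s\Big),\qquad \Phi:=\max_{a\in A}\Phi^a .
\]
The drift of $\Phi^a$ is
\[
\gamma e^{\beta t}\Phi^a\Big(\beta a^\top Y+\rho+\frac\gamma2e^{\beta t}|a^\top Z|^2-a^\top b\Big).
\]
On $\{\Phi^a=\Phi\}$ we have $a^\top Y=[Y]_A\ge0$, so this drift is non-negative there. By repeated use of Tanaka's formula, $\Phi$ is a local submartingale.

Since $b$ is bounded and $[\,\cdot\,]_A$ is convex and Lipschitz, $[Y_t]_A\le\E_t\big[[\xi]_A\big]+C$, where $C$ depends on the damped solution. Jensen's inequality gives $\Phi_t\le C'\E_t[\Xi]$, so $\Phi$ is a submartingale. Therefore
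\[
e^{\gamma[Y_t]_A}\le\Phi_t\le\E_t[\Phi_T]\le\E_t[\Xi].
\]
Theorem \ref{thm:principle} applies with $X_t:=\kappa\gamma^{-1}\ln\E_t[\Xi]$, and the last bound passes to the limit.
\end{proof}

\appendix
\section{Auxiliary results on bounded It\^o processes}

We use three standard facts from the theory of BMO martingales \cite{Kaz}.
\begin{itemize}
\item[(F1)] (Energy inequality.) For $\rho\in\mcal^\infty$ and integers $k\ge1$, $\E_\tau[(\int_\tau^T\rho\dd s)^k]\le k!\,\|\rho\|^k_{\mcal^\infty}$. In particular, $\E_\tau\exp(\int_\tau^T\rho\dd s)\le2$ if $\|\rho\|_{\mcal^\infty}\le\frac12$.
\item[(F2)] Let $\ell$ be $\R^d$-valued with $\|\ell\|_{\BMO}\le K$. The stochastic exponential of $\int\ell^\top{\rm d}B$ defines a probability $\Q$ under which $B-\int_0^\cdot\ell\dd s$ is a Brownian motion. There are $q,C>1$, depending only on $K$, such that $\E^\Q_\tau[U]\le C(\E_\tau[U^q])^{1/q}$ for all $U\ge0$, and such that the BMO norms under $\p$ and $\Q$ differ by a factor of at most $C$.
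\item[(F3)] Let $(Y,Z,b)$ be an It\^o triple with $(Y,Z)\in\s^\infty\times\BMO$, and let $u\in\BMO$ and $\varrho$ be non-negative. Let $\Q$ be the measure of (F2) for $\ell:=u\,Z^\top a/|Z^\top a|$, with $0/0:=0$. If $a^\top b\le\varrho+u|a^\top Z|$ on $[\sigma,\tau)$, then $a^\top Y_\sigma\le\E^\Q_\sigma[a^\top Y_\tau+\int_\sigma^\tau\varrho\dd s]$. This follows at once from (F2).
\end{itemize}

The first result is an instance of Gehring's self-improvement argument.

\begin{lem}\label{lem:A1}
Let $\exp(\gamma\|\alpha\|_{\ecal^\infty(\gamma)})\le C$, and define $p>1$ by $C(p-1)/p=\frac12$. Then $\exp(p\gamma\|\alpha\|_{\ecal^\infty(p\gamma)})\le2C$.
\end{lem}

\begin{proof}
Let $U:=N\wedge\gamma\int_\tau^T\alpha\dd s$. Conditioning at the first time when $\gamma\int_\tau^\cdot\alpha\dd s$ exceeds $x$ gives $\E_\tau[e^U\one_{U>x}]\le Ce^x\E_\tau[\one_{U>x}]$. Hence
\[
\E_\tau e^{pU}=\E_\tau e^U+(p-1)\int_0^\infty e^{(p-1)x}\,\E_\tau[e^U\one_{U>x}]\dd x\le C+\frac{C(p-1)}p\,\E_\tau e^{pU}.
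\]
Rearrange and let $N\to\infty$.
\end{proof}

The next proof is a one-sided version of the iterated exponential construction of Bensoussan and Frehse \cite{BF}; see also \cite{XZ}.

\begin{pro}\label{pro:A2}
Fix a frame and $i\le m$. Let $(Y,Z,b)$ be an It\^o triple with $|P_iY|\le R$ and
\[
a^\top b\le\varrho+\lambda\big(|a^\top Z|\,|P_iZ|+|P_{j-1}Z|^2\big)\qquad\text{for $j\le i$ and $a\in A_j$},
\]
where $\varrho\ge0$. There is $C_0$, depending only on $R$, $\lambda$ and the frame, such that for all stopping times $\sigma\le\tau$,
\[
\E_\sigma\int_\sigma^\tau|P_iZ|^2\dd s\le C_0\Big(1+\E_\sigma\int_\sigma^\tau\varrho\dd s\Big).
\]
\end{pro}

\begin{proof}
List the vectors of $A_1,\dots,A_i$, in this order, as $a_1,\dots,a_r$. Put
\[
x_k:=a_k^\top Y,\qquad w_k:=a_k^\top Z,\qquad |w|^2:=\sum_{l=1}^r|w_l|^2,\qquad \Sigma_k:=\varrho+\sum_{l<k}|w_l|^2 .
\]
Then $|x_k|\le\bar R:=R\max_l|a_l|$. Since $A_1\cup\dots\cup A_j$ spans $V_j$, we have $|P_iZ|\le C|w|$, and $|P_{j-1}Z|^2\le C\Sigma_k$ when $a_k$ is listed in $A_j$. So the drift of $x_k$ is at least $-\mu(|w_k|\,|w|+\Sigma_k)$ for a constant $\mu$.

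We prove the following by downward induction on $k\in\{1,\dots,r+1\}$. For every $M>0$ there are a constant $C$, depending only on $M$, $R$, $\lambda$ and the frame, and a process $H$ with $0\le H\le C$, ${\rm d}H=h\dd t+N\dd B$ and
\begin{equation}\label{lyap}
h\ge M|N|\,|w|+M\sum_{l\ge k}|w_l|^2-C\Sigma_k .
\end{equation}
For $k=r+1$, take $H=0$. Given $k\le r$ and $M$, let $H',h',N',C'$ correspond to $k+1$ and $M':=M+\mu+\frac12(M+\mu)^2$. Define
\[
f(x):=(C'+M')(x+\bar R)^2,\qquad H:=\exp\big(f(x_k)+H'\big),\qquad G:=f'(x_k)w_k+N' .
\]
Then $N=HG$, $f'(x_k)\ge0$ and $f'(x_k)|w_k|\le|G|+|N'|$. By It\^o's formula and the induction hypothesis,
\begin{align*}
\frac hH&\ge\frac12|G|^2+(C'+M')|w_k|^2-\mu(|G|+|N'|)|w|-\mu f'(x_k)\Sigma_k+h'\\
&\ge\frac12|G|^2-\mu|G|\,|w|+M'\sum_{l\ge k}|w_l|^2-\big(C'+\mu f'(x_k)\big)\Sigma_k .
\end{align*}
Now use
\[
\tfrac12|G|^2\ge(M+\mu)|G|\,|w|-\tfrac12(M+\mu)^2|w|^2,\qquad |w|^2\le\sum_{l\ge k}|w_l|^2+\Sigma_k .
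\]
Since $H\ge1$, and $H$ and $f'(x_k)$ are bounded by constants, \eqref{lyap} follows.

For $k=1$ and $M=1$ we get $h\ge|w|^2-C\varrho$. Integrate over $[\sigma,\tau]$, localize the martingale part, and use the bound on $H$.
\end{proof}

The last result says that $Y_t$ is close to $c$ whenever $Y_s$ is close to $c$ in conditional mean square. It is what prevents the approximate solutions from developing jumps in the limit.

\begin{pro}\label{pro:A3}
There are $\theta_1\in(0,1]$ and $K_1,C_1,\nu>0$, depending only on $R$, $\lambda$ and the frame, with the following property. Let $(Y,Z,b)$ be of class $(R,\lambda,\rho,\theta)$ in the sense of \eqref{class}, with $\|\rho\|_{\mcal^\infty}\le R$ and $\theta\le\theta_1$. Then $\|Z\|_{\BMO}\le K_1$. Moreover, for all $t\le s$ and every $\F_t$-measurable vector $c$ with $|c|\le R$,
\begin{equation}\label{small}
|Y_t-c|\le C_1\Big(\theta+\E_t\Big[|Y_s-c|^2+\int_t^s\rho_u\dd u\Big]\Big)^\nu .
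\end{equation}
The same holds, with the same constants, for triples on a subinterval of $[0,T]$.
\end{pro}

\begin{proof}
Apply Proposition \ref{pro:A2} with $i=m$ and $\varrho=\rho+\theta|Z|^2$, stopping when $\int_\sigma^\cdot|Z|^2\dd u$ reaches $N$. If $\theta\le\theta_1:=1\wedge(2C_0)^{-1}$, the term containing $\theta$ is absorbed. Letting $N\to\infty$ gives $\|Z\|^2_{\BMO}\le2C_0(1+R)=:K_1^2$.

Let $\Lambda$ be the quantity in parentheses in \eqref{small}. It is bounded by a constant. In this proof, call a random variable $U\ge0$ \emph{moderate} if $\E_t[U^k]\le C_k$ for all $k\ge1$. Call it \emph{small} if, in addition, $\E_t[U]\le C\Lambda^\nu$. Here $C_k$, $C$ and $\nu>0$ may be any constants depending only on $R$, $\lambda$ and the frame.

Sums of small variables are small. If $U$ is small and $W$ is moderate, then $UW$ is small, because
\[
\E_t[UW]\le(\E_t[U])^{1/2}(\E_t[UW^2])^{1/2}.
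\]
In particular, $U^p$ is small for each fixed $p\ge1$. By (F1) and \eqref{Gamma}, $\int_t^s(|b|+|Z|^2)\dd u$ is moderate, while $|Y_s-c|$ and $\int_t^s(\rho+\theta|Z|^2)\dd u$ are small.

We show by induction on $i$ that
\[
S_i:=\sup_{u\in[t,s]}|P_i(Y_u-c)|\qquad\text{and}\qquad U_i:=\int_t^s|P_iZ|^2\dd u
\]
are small. Both are moderate, and both vanish for $i=0$. If $U_{i-1}$ is small, so is
\[
U:=|Y_s-c|+\int_t^s(\rho+\theta|Z|^2)\dd u+\lambda U_{i-1}.
\]
For $a\in A_1\cup\dots\cup A_i$, we have $a^\top b\le\rho+\theta|Z|^2+\lambda|P_{i-1}Z|^2+\lambda|Z|\,|a^\top Z|$. By (F3) and (F2),
\[
a^\top(Y_u-c)\le C\,(\E_u[U^q])^{1/q},\qquad u\in[t,s].
\]
By \eqref{kappa} and Doob's inequality, $\E_t[S_i^{2q}]\le C\,\E_t[U^{2q}]$, so $S_i$ is small. It\^o's formula for $|P_i(Y-c)|^2$ then gives
\[
\E_t[U_i]\le\E_t|Y_s-c|^2+2\,\E_t\Big[S_i\int_t^s|b|\dd u\Big],
\]
so $U_i$ is small. Finally $|Y_t-c|\le\E_t[S_m]$, which proves \eqref{small}.
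\end{proof}

\end{document}
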